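\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Th]{Remark}
\newcommand{\ZT}{\mathcal{Z}}
\newcommand{\EV}{\mathcal{E}_V}
\newcommand{\Ez}{\mathcal{E}_0}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RRR}{\mathbb{R}^3}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Splitting of Thomas--Fermi--Dirac--von Weizs\"acker minimizers
in a long-range potential, uniformly in the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

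\begin{abstract}
We study minimizers of the Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) energy of a molecule with an additional attraction $Z|x|^{-\nu}$, $0<\nu<1$. For a fixed mass $M$ and $Z\to0$, their escaping components were known to approach a minimizing configuration of point charges, provided that a Lagrange multiplier is negative. We show that it always is, and we replace the limit theorem by an estimate whose error is $O(Z^{1/(1-\nu)})$, or $O(Z^{2/(1-\nu)})$ after a dipole correction, with constants independent of $M$. We then determine the extent, spacing and density of the cloud of components, and show that for large $M$ every distant component nearly minimizes the energy per unit mass. None of the estimates requires $Z$ to be small.
\end{abstract}

\section{Introduction}

This paper is about the way in which ground states of the TFDW functional break into pieces when a slowly decaying attraction is added to the field of the nuclei. The variational problem is
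\begin{equation}
I_V(M):=\inf\Big\{\EV(u): u\in H^1(\RRR),\ \int_{\RRR}u^2=M\Big\},
\end{equation}
where, for given $c_1,c_2>0$,
\[
\EV(u):=\int_{\RRR}\Big(|\nabla u|^2+c_1|u|^{\frac{10}3}-c_2|u|^{\frac83}-Vu^2\Big)dx+\frac12\iint\frac{u^2(x)u^2(y)}{|x-y|}\,dx\,dy,
\]
and
\begin{equation}\label{cond}
0\le V\in L^{3/2}(\RRR)+L^\infty(\RRR),\qquad V(x)\to0\ \text{ as } |x|\to\infty .
\end{equation}
Replacing $u$ by $|u|$, we always take minimizers to be nonnegative. They solve
\begin{equation}\label{EL}
-\Delta u+\tfrac53c_1u^{\frac73}-\tfrac43c_2u^{\frac53}-Vu+\big(u^2*|\cdot|^{-1}\big)u=\mu u
\end{equation}
with a Lagrange multiplier $\mu$. A molecule is described by
\[
V_{TF}(x)=\sum_{k=1}^K\frac{\alpha_k}{|x-r_k|},\qquad \alpha_k>0,\qquad \ZT:=\sum_{k=1}^K\alpha_k .
\]
For this potential minimizers exist when $M\le\ZT$ (Lions \cite{Lions}) and slightly beyond (Le Bris \cite{LB}). They do not exist for large $M$: see Lu and Otto \cite{LO} for $V=0$, Nam and Van Den Bosch \cite{NV} for small charges, Frank, Nam and Van Den Bosch \cite{FNV} for atoms, and the preprints \cite{CW,Wu} for molecules. In contrast, Alama, Bronsard, Choksi and Topaloglu \cite{ABCT1} proved existence for every $M$ for long-range potentials such as
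\begin{equation}\label{VZ}
V_Z(x)=V_{TF}(x)+\frac Z{|x|^\nu},\qquad Z>0,\quad 0<\nu<1 .
\end{equation}

Aguirre Salazar, Alama and Bronsard \cite{AAB}, following the work \cite{ABCT2} on the liquid drop model, studied minimizers of $I_{V_Z}(M)$ for \emph{fixed} $M$ as $Z\to0$. These split into a component of mass $m^0\ge\ZT$ which stays at the nuclei, and components of masses $m^1,\dots,m^N$ whose centers $x^i$ diverge. The main theorem of \cite{AAB} assumes that the limiting multiplier is negative. It says that if $m^0>\ZT$, then the points $Z^{1/(1-\nu)}x^i$ converge along a subsequence to a minimizer of
\begin{equation}\label{F}
F(\bw):=\sum_{1\le i<j\le N}\frac{m^im^j}{|w^i-w^j|}+(m^0-\ZT)\sum_{i=1}^N\frac{m^i}{|w^i|}-\sum_{i=1}^N\frac{m^i}{|w^i|^\nu}
\end{equation}
over the set $\Sigma_N$ of $N$-tuples $\bw=(w^1,\dots,w^N)$ of distinct nonzero points. A weaker alternative is given for $m^0=\ZT$. Recently Deng, Hu and Luo \cite[Lemma 7.1]{DHL} showed that this alternative does not occur. They also proved that the multiplier is negative when the coefficients are close to the sharp-interface limit \cite[Corollary 7.2]{DHL}. For general coefficients the sign condition remained a hypothesis. Moreover, the convergence comes without a rate, and gives no information when $M$ grows or when $Z$ stays positive.

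We begin by settling the sign of $\mu$, a question raised in \cite{AAB}, for all potentials, masses and coefficients.

\begin{Prop}\label{mu}
Let $V$ satisfy \eqref{cond} and let $u$ attain $I_V(M)$, $M>0$. Then $\mu<0$. More precisely, given $a>0$ and $\overline V$ satisfying \eqref{cond}, there is $\kappa=\kappa(a,\overline V,c_1,c_2)>0$ such that $\mu\le-2\kappa^2$ whenever $M\ge a$ and $V\le\overline V$.
\end{Prop}

From now on we fix an arbitrary $\overline Z>0$, and $u\ge0$ denotes any minimizer of $I_V(M)$ with
\[
V=V_Z,\qquad 0<Z\le\overline Z,\qquad M\ge\ZT .
\]
The positive constants $c,C$ depend only on $c_1,c_2,\nu,\overline Z$ and the nuclei. \emph{They never depend on $M$, $Z$ or $u$.} We put
\[
\ell:=Z^{-\frac1{1-\nu}}\ge c,\qquad \gamma:=\frac{2+\nu}3\in(\nu,1).
\]
A \emph{decomposition} of $u$ is a family of nonnegative functions $u^0,\dots,u^N\in H^1(\RRR)$ with $u^2=\sum_i(u^i)^2$. Its masses, centers and rescaled centers are
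\[
m^i=\int(u^i)^2,\qquad x^0=0,\qquad x^i=\frac1{m^i}\int x\,(u^i)^2\,dx\quad(i\ge1),\qquad y^i=\frac{x^i}\ell .
\]
The excess charge and the dipole moment of the central ion are
\[
q=m^0-\ZT,\qquad p=\int x\,(u^0)^2\,dx-\sum_k\alpha_kr_k .
\]
With these data we define $F$ by \eqref{F}, and we set
\[
H(\bw):=\sum_{i=1}^Nm^i\,\frac{p\cdot w^i}{|w^i|^3}.
\]
Our main result is the following.

\begin{Th}\label{main}
Every minimizer $u$ has a decomposition with
\begin{equation}\label{loc}
u^i(x)\le Ce^{-c|x-x^i|},\qquad c\le m^i\le C,\qquad i=0,\dots,N.
\end{equation}
In particular $cM\le N+1\le CM$. If $N\ge1$, then the following hold.
\begin{enumerate}
\item[(i)] $m^0\ge\ZT+c$.
\item[(ii)] $F$ attains its minimum on $\Sigma_N$. Its minimizers, and also $\by=(y^1,\dots,y^N)$, satisfy
\begin{equation}\label{sep}
|w^i|\ge c,\qquad |w^i-w^j|\ge c\,|w^i|^\gamma\qquad(1\le i\ne j\le N).
\end{equation}
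\item[(iii)] For every $\bw$ which satisfies \eqref{sep},
\begin{equation}\label{second}
F(\by)+Z^{\frac1{1-\nu}}H(\by)\le F(\bw)+Z^{\frac1{1-\nu}}H(\bw)+CZ^{\frac2{1-\nu}},
\end{equation}
and $|H(\bw)|\le C$. Consequently
\begin{equation}\label{first}
F(\by)\le\min_{\Sigma_N}F+CZ^{\frac1{1-\nu}} .
\end{equation}
\end{enumerate}
\end{Th}

Although $F$ has of the order of $M^2$ terms, the errors in \eqref{second} and \eqref{first} do not grow with $M$. At fixed mass we obtain the theorem of \cite{AAB} with no hypothesis. We also learn something which $F$ cannot detect, since it is invariant under rotations.

\begin{Cor}\label{fixed}
Fix $M$, let $Z_n\to0$, and decompose minimizers $u_n$ as in Theorem~\ref{main}. Along a subsequence $N$ is constant, $m_n^i\to m^i$ and $p_n\to p$. If $N\ge1$, then $m^0>\ZT$, and along a further subsequence $Z_n^{1/(1-\nu)}x_n^i\to y^i$, where $\by$ minimizes $F$ for the limiting masses. Moreover
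\[
p\cdot v=-|p|\,|v|,\qquad\text{where } v=\sum_{i=1}^Nm^i\frac{y^i}{|y^i|^3}.
\]
If $N=1$, the component escapes in the direction of $-p$ when $p\ne0$, and
\[
|x_n^1|=\Big(\frac{m_n^0-\ZT}{\nu Z_n}\Big)^{\frac1{1-\nu}}+O(1).
\]
\end{Cor}

By \eqref{loc} and \eqref{sep}, these centers agree with those of \cite{AAB} up to relabeling and bounded shifts, and the limiting masses are the same.

For large $M$ the pattern can be described explicitly. Set
\[
R:=\Big(\frac{M-\ZT}\nu\Big)^{\frac1{1-\nu}},\qquad b(y):=\frac{\nu(1-\nu)}{4\pi|y|^{2+\nu}}\,\mathbf 1_{\{|y|<R\}},\qquad\text{so that }\int b=M-\ZT .
\]

\begin{Th}\label{density}
In Theorem~\ref{main}, suppose that $N\ge1$. Then:
\begin{enumerate}
\item[(i)] $\big|\max_i|y^i|-R\big|\le CR^\gamma$.
\item[(ii)] For every bounded Borel set $\Omega\subset\RRR$,
\[
\Big|\sum_{i\ge1,\ y^i\in\Omega}m^i-\int_\Omega b\,\Big|\le C+C\int_{\{\dist(y,\partial\Omega)\le|y|^\gamma\}}\frac{dy}{|y|^{2+\nu}} .
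\]
\item[(iii)] Every point $y$ with $1\le|y|\le R$ is within distance $C|y|^\gamma$ of one of $y^0,\dots,y^N$.
\end{enumerate}
\end{Th}

For instance, the components with $|y^i|\le r$ carry the mass $\nu r^{1-\nu}+O(r^{2(1-\nu)/3})$ for $1\le r\le R$. Part (iii) shows that the exponent $\gamma$ in \eqref{sep} is optimal. Our last result identifies the components themselves. Let
\[
e_*:=\inf_{m>0}\frac{I_0(m)}m=\inf_{v\ne0}\frac{\Ez(v)}{\int v^2}<0 .
\]

\begin{Th}\label{masses}
There is a constant $M_0$ such that for $M\ge M_0$ and all $0<Z\le\overline Z$,
\[
\Big|\mu-e_*+\frac{1-\nu}{\ell R^\nu}\Big|\le\frac CM+\frac C{\ell R^\gamma},
\qquad
0\le\Ez(u^i)-e_*m^i\le\frac CM+\frac C{\ell|y^i|^\gamma}\quad(1\le i\le N).
\]
For any sequence of minimizers and components with $M\to\infty$ and $|x^i|\to\infty$, a subsequence of $u^i(\cdot+x^i)$ converges in $H^1(\RRR)$ to a minimizer of $\Ez(v)/\int v^2$.
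\end{Th}

\begin{Rmk}
\begin{enumerate}
\item One may keep $Z$ fixed and let $M\to\infty$. This gives the TFDW counterpart of the confined splitting anticipated in \cite[Remark 3]{ABCT1}.
\item For the liquid drop model in a dilute uniform background, droplets of optimal energy per unit mass were obtained by Kn\"upfer, Muratov and Novaga \cite{KMN}, and the point-charge energy by Frank, Lewin and Seiringer \cite{FLS}. For minimizers of the Coulomb gas with equal charges, equidistribution at the microscopic scale is proved in \cite{RS,PR,AS}. Here the components have tails and unequal masses, and the background $b$ is singular at the origin and degenerates at large distances.
\item Three earlier ideas enter the proofs. Lemma~\ref{gap} uses the localization inequality of \cite{LO,NV} and its summation over radii. Lemma~\ref{lieb} is an unpublished argument of Lieb (see \cite{RS} and \cite[Theorem 4.5]{Rou}). Lemma~\ref{excess} is a uniform version of \cite[Lemma 7.1]{DHL}, and borrows its device of translating the bound component away from a fragment.
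\item We do not know whether all minimizers of $\Ez(v)/\int v^2$ have the same mass $m_*$. If they do, Theorem~\ref{masses} gives $N/M\to1/m_*$ as $M\to\infty$. We also do not claim that the rates in Theorem~\ref{main} (iii) are optimal.
\end{enumerate}
\end{Rmk}

\section{Boundedness, decay and decomposition of minimizers}

In this section we prove Proposition~\ref{mu} and construct a first decomposition. We write
\begin{gather*}
\TT(v)=\int\big(|\nabla v|^2+c_1|v|^{\frac{10}3}-c_2|v|^{\frac83}\big),\qquad D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,\\
P(v)=\frac{2c_1}3\int|v|^{\frac{10}3}+\frac12D(v^2,v^2),\qquad \Lambda(v)=\EV(v)+P(v)-\frac{c_2}3\int|v|^{\frac83}.
\end{gather*}
Testing \eqref{EL} with $u$ gives $\Lambda(u)=\mu M$. For $t\ge-1$ we have $(1+t)^{5/3}\le1+\frac53t+\frac23t^2$ and $(1+t)^{4/3}\ge1+\frac43t$. Hence
\begin{equation}\label{scale}
\EV\big(\sqrt{1+t}\,v\big)\le\EV(v)+t\Lambda(v)+t^2P(v).
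\end{equation}
We recall from \cite[Lemma 5]{NV} that under \eqref{cond} the function $I_V$ is negative and continuous on $(0,\infty)$, and
\begin{equation}\label{binding}
I_V(M)\le I_V(M-m)+I_0(m),\qquad 0\le m\le M .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{mu}]
In this proof the constants depend only on $\overline V,c_1,c_2$. By Sobolev's inequality,
\begin{equation}\label{form}
\int Vv^2\le\int|\nabla v|^2+C\int v^2,\qquad v\in H^1(\RRR).
\end{equation}
Since $\EV(u)<0$ and $c_2u^{8/3}\le\frac12c_1u^{10/3}+Cu^2$, it follows that
\begin{equation}\label{PM}
P(u)\le CM .
\end{equation}
Fix $w\in C_c^\infty(\RRR)$ with $\int w^2=1$. The function $v=s\delta^{3/2}w(\delta s^{1/3}\,\cdot)$ has mass $s$, and
\[
\Ez(v)=s^{\frac53}\Big(\delta^2\int|\nabla w|^2-\delta c_2\int|w|^{\frac83}\Big)+O(s^{\frac73}).
\]
Fixing a small $\delta$, we get $I_0(s)\le-cs^{5/3}$ for small $s$. Now \eqref{binding}, and \eqref{scale} with $t=-s/M$, give for small $s<a$
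\[
I_V(M)\le I_V(M-s)+I_0(s)\le I_V(M)-\mu s+\frac{Cs^2}M-cs^{\frac53}.
\]
Thus $\mu\le Cs/a-cs^{2/3}$. The right side is negative for a sufficiently small $s$.
\end{proof}

We return to $V=V_Z$, and take $\kappa$ from Proposition~\ref{mu} with $a=\ZT$ and $\overline V=V_{\overline Z}$. Choose constants $\eps_0,L_0>0$ with $\frac43c_2\eps_0^{2/3}+V\le\kappa^2$ on $\{|x|\ge L_0\}$. By \eqref{EL} we have $u\in H^2(\RRR)$, so $u$ is continuous and vanishes at infinity. Therefore the set
\[
S:=\{u\ge\eps_0\}\cup\overline{B_{L_0}(0)}
\]
is compact.

\begin{Lem}\label{decay}
We have $u(x)\le Ce^{-c\dist(x,S)}$ on $\RRR$. If $u(x)\ge\eps_0$, then $\int_{B_1(x)}u^2\ge c$.
\end{Lem}

\begin{proof}
By \eqref{EL}, $-\Delta u+c_1u^{7/3}\le(V+C)u$. Test this with $\eta^6u$, where $\eta$ is a cutoff between $B_1(x)$ and $B_2(x)$, and apply \eqref{form} to $\eta^3u$. We find
\[
\int\eta^6u^{\frac{10}3}\le C\int\eta^4u^2\le C\Big(\int\eta^6u^{\frac{10}3}\Big)^{3/5},
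\]
and so $\|u\|_{L^2(B_1(x))}\le C$. The norms $\|V\|_{L^2(B_1(x))}$ are uniformly bounded. The local boundedness of subsolutions \cite[Theorem 4.1]{HL} thus gives $u(x)\le C\|u\|_{L^2(B_1(x))}\le C$. This proves the second assertion.

Let $d=\dist(x,S)>0$. In $B_d(x)$ we have $-\Delta u+\kappa^2u\le0$. Comparison with the radial solution gives $u(x)\le\|u\|_\infty\,\kappa d/\sinh(\kappa d)$, which proves the first assertion.
\end{proof}

We shall cut and reassemble $u$ by means of two inequalities. Let $\chi_k\ge0$ be finitely many Lipschitz functions with $\sum\chi_k^2=1$. The IMS formula and the bound $u\le C$ give
\begin{equation}\label{cut}
\sum_k\TT(\chi_ku)\le\TT(u)+\int_{\{\max_k\chi_k<1\}}\Big(C+\sum_k|\nabla\chi_k|^2\Big)u^2 .
\end{equation}
Conversely, let $v_k\ge0$ and $v=(\sum v_k^2)^{1/2}$. Then $|\nabla v|^2\le\sum|\nabla v_k|^2$, $v^{8/3}\ge\sum v_k^{8/3}$ and $v^{4/3}\le\sum v_k^{4/3}$. Hence
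\begin{equation}\label{glue}
\TT(v)\le\sum_k\TT(v_k)+c_1\sum_{j\ne k}\int v_j^2\,v_k^{4/3}.
\end{equation}

The next lemma shows that far from the origin $S$ consists of isolated clusters of bounded size. It takes the place of concentration-compactness, which gives no control as $M\to\infty$.

\begin{Lem}\label{gap}
There are constants $L_1>L_0+3$ and $r_0\ge3$ with the following property. If $x\in S$ and $|x|\ge L_1$, then $(u^2*|\cdot|^{-1})(x)\le C$, and every $x'\in S$ satisfies
\[
|x-x'|\le r_0\qquad\text{or}\qquad|x-x'|\ge c|x|^\nu .
\]
\end{Lem}

\begin{proof}
Let $h=\lfloor|x|^\nu\rfloor$. If $L_1$ is large, then $h\ge4$, the ball $B_{h+1}(x)$ misses $\overline{B_{L_0}(0)}$, and $V\le C/h$ on this ball. Put
\[
f(r)=\int_{B_r(x)}u^2,\qquad g(r)=\int_{|y-x|>r}\frac{u^2(y)}{|y-x|}\,dy .
\]
By Lemma~\ref{decay}, $c\le f(1)\le f(2)\le C$. For $1\le r\le h$ take $\chi^2+\eta^2=1$ with $\chi=1$ on $B_r(x)$, $\chi=0$ outside $B_{r+1}(x)$, and bounded gradients. By \eqref{binding}, $\EV(u)\le\EV(\eta u)+\Ez(\chi u)$. Together with \eqref{cut} this gives
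\[
D(\chi^2u^2,\eta^2u^2)\le C\big(f(r+1)-f(r)\big)+\int V\chi^2u^2 .
\]
The left side is at least $\frac12f(r)g(r+1)$, so
\begin{equation}\label{fg}
f(r)\,g(r+1)\le C\big(f(r+1)-f(r)\big)+\frac Ch\,f(r+1).
\end{equation}
The case $r=1$ gives $g(2)\le C$, which proves the first assertion.

We claim that $f(h)\le C$. Summing \eqref{fg} over integers, we get
\begin{equation}\label{summed}
f(k)\sum_{r=k+1}^ng(r)\le C_1f(n)\qquad\text{for integers } 1\le k<n\le h .
\end{equation}
Take first $k=1$, and use $g(r)\ge g(n)\ge(f(4n)-f(n))/(4n)$. This yields
\begin{equation}\label{doubling}
f(4n)\le Cf(n),\qquad 2\le n\le h .
\end{equation}
Take next $n=h$. A point $y$ with $2k+2\le|y-x|\le h$ is counted in at least $|y-x|/2$ of the terms of the sum in \eqref{summed}. Hence $f(k)\big(f(h)-f(2k+2)\big)\le2C_1f(h)$. In particular, $f(k)\ge4C_1$ implies $f(h)\le2f(2k+2)$. Let $k$ be the smallest integer in $[3,h-1]$ with $f(k)\ge4C_1$, or $k=h$ if there is none. In both cases \eqref{doubling} gives
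\[
f(h)\le2f(4(k-1))\le Cf(k-1)\le C\max\{4C_1,f(2)\},
\]
as claimed.

By the claim and Lemma~\ref{decay}, $S\cap B_{h-1}(x)$ is covered by at most $C$ balls of radius $2$. Let $x'\in S$ and $d=|x-x'|$, and suppose that $r_0<d\le h-1$. If $r_0$ is large, the pigeonhole principle provides $r\in[d/4,d/2]$ such that the shell $B_{r+1}(x)\setminus B_r(x)$ is at distance at least $cd$ from $S$. Then $f(r+1)-f(r)\le Ce^{-cd}$, while the mass in $B_1(x')$ gives $g(r+1)\ge c/d$. By \eqref{fg},
\[
\frac cd\le Ce^{-cd}+\frac Ch .
\]
For $r_0$ large this forces $d\ge ch$.
\end{proof}

Given a decomposition, we write $d_i=\min\{|x^i-x^j|:0\le j\le N,\ j\ne i\}$. Note that $d_i\le|x^i|$ for $i\ge1$.

\begin{Prop}\label{decomp}
There is a decomposition of $u$ with the following properties.
\begin{enumerate}
\item[(a)] $u^i(x)\le Ce^{-c|x-x^i|}$ for $i\ge0$, and $m^i\ge c$ for $i\ge1$.
\item[(b)] For $i\ge1$ we have $|x^i|\ge1$, $d_i\ge c|x^i|^\nu$ and $\sum_{j\ne i}|x^i-x^j|^{-1}\le C$.
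\item[(c)] For $J\subset\{1,\dots,N\}$ and $u_J:=\big(\sum_{i\notin J}(u^i)^2\big)^{1/2}$,
\[
\TT(u_J)+\sum_{j\in J}\TT(u^j)\le\TT(u)+C\sum_{j\in J}e^{-cd_j}.
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Let $X$ be a maximal subset of $S\setminus B_{L_1}(0)$ with mutual distances larger than $r_0$. It is finite. Put $X_0=X\cup\{0\}$ and $\sigma=\dist(\cdot,X_0)$. By Lemma~\ref{decay}, $u\le Ce^{-c\sigma}$. By Lemmas~\ref{decay} and \ref{gap}, each $\xi\in X$ satisfies
\[
\delta_\xi:=\dist(\xi,X_0\setminus\{\xi\})\ge\max\{3,c|\xi|^\nu\},\qquad\sum_{\xi'\in X_0\setminus\{\xi\}}\frac1{|\xi-\xi'|}\le C .
\]
For $\xi\in X_0$ define
\[
\theta_\xi(x)=\big(1+\sigma(x)-|x-\xi|\big)_+,\qquad\chi_\xi=\theta_\xi\Big(\sum_{\xi'\in X_0}\theta_{\xi'}^2\Big)^{-1/2}.
\]
At each point one of the $\theta_\xi$ equals $1$, and at most $C(1+\sigma)^3$ of them are nonzero. Hence $\sum_\xi|\nabla\chi_\xi|^2\le C(1+\sigma)^3$. Where $\chi_\xi>0$ we have $|x-\xi|-1\le\sigma(x)\le|x-\xi|$, so $\chi_\xi u\le Ce^{-c|x-\xi|}$. For $\xi\in X$ we have $\chi_\xi=1$ on $B_{(\delta_\xi-1)/2}(\xi)\supset B_1(\xi)$. Therefore $\chi_\xi u$ has mass at least $c$, its barycenter lies within a constant $C_2$ of $\xi$, and
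\begin{equation}\label{trans}
\int_{\{0<\chi_\xi<1\}}(1+\sigma)^3u^2\le Ce^{-c\delta_\xi}.
\end{equation}

Choose a constant $L_2$ such that $\delta_\xi\ge4C_2$ for all $\xi\in X$ with $|\xi|\ge L_2$, and list these points as $\xi_1,\dots,\xi_N$. Put $\xi_0=0$ and $u^i=\chi_{\xi_i}u$ for $i\ge1$, and let $(u^0)^2$ be the rest of $u^2$. Then $|x^i-x^j|$ and $|\xi_i-\xi_j|$ differ by a factor of at most $2$, and (a) and (b) follow.

For (c), apply \eqref{cut} to the functions $\chi_{\xi_j}$, $j\in J$, and $(1-\sum_{j\in J}\chi_{\xi_j}^2)^{1/2}$. Their squared gradients add up to at most $\sum_\xi|\nabla\chi_\xi|^2$, and the domain of integration is contained in $\bigcup_{j\in J}\{0<\chi_{\xi_j}<1\}$. We conclude by \eqref{trans}, since $d_j\le\delta_{\xi_j}+L_2+2C_2$.
\end{proof}

To \emph{absorb $B_L$} will mean to add to $(u^0)^2$ all the $(u^i)^2$ with $|x^i|\le L$, and to relabel the others. By (b), the number of absorbed components is bounded in terms of $L$. Each remaining $d_i$ increases by an amount between $0$ and $L$. Thus (a)--(c) remain true, with constants which also depend on $L$.

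\section{Proof of Theorem \ref{main}}

The proof compares $u$ with functions obtained by translating its components. We first move one or two at a time, to improve the separation in Proposition~\ref{decomp} to \eqref{sep}. That separation makes the errors summable when all the components move at once. Note that $|q|+|p|\le C$ by (a).

\begin{Lem}\label{multipole}
Let $0<\beta\le1$ and $|f(x)|\le Ae^{-|x|/A}$. For all $z\ne0$,
\[
\Big|\int\frac{f(x)}{|z+x|^\beta}\,dx-\frac1{|z|^\beta}\int f+\frac{\beta z}{|z|^{\beta+2}}\cdot\int xf(x)\,dx\Big|\le\frac{C_A}{|z|^{\beta+2}} .
\]
\end{Lem}

\begin{proof}
On $\{|x|\le|z|/2\}$ use Taylor's formula. On the complement, the decay of $f$ bounds each of the three terms by $C_A|z|^{-\beta-2}$.
\end{proof}

For $\bz\in\Sigma_N$, with the convention $z^0=0$, define
\begin{align*}
G(\bz)&=\sum_{1\le i<j}\frac{m^im^j}{|z^i-z^j|}+\sum_{i\ge1}m^i\Big(\frac q{|z^i|}-\frac Z{|z^i|^\nu}+\frac{p\cdot z^i}{|z^i|^3}\Big),\\
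E_j(\bz)&=\sum_{i\ge0,\ i\ne j}\frac1{|z^i-z^j|^3}+\frac Z{|z^j|^{2+\nu}} .
\end{align*}
Since $Z\ell^{-\nu}=\ell^{-1}$, we have $\ell\,G(\ell\bw)=F(\bw)+\ell^{-1}H(\bw)$. We write $\bx=(x^1,\dots,x^N)$.

\begin{Lem}\label{compare}
If $J\subset\{1,\dots,N\}$, $\bz\in\Sigma_N$, and $z^i=x^i$ for $i\notin J$, then
\[
G(\bx)\le G(\bz)+C\sum_{j\in J}\big(E_j(\bx)+E_j(\bz)\big).
\]
\end{Lem}

\begin{proof}
Define $v\ge0$ by $v^2=u_J^2+\sum_{j\in J}u^j(\cdot+x^j-z^j)^2$. It has mass $M$, so $\EV(u)\le\EV(v)$. By \eqref{glue}, (a), (c) and $u_J^{4/3}\le\sum_{i\notin J}(u^i)^{4/3}$,
\[
\TT(v)-\TT(u)\le C\sum_{j\in J}\Big(e^{-cd_j}+\sum_{i\ne j}e^{-c|z^i-z^j|}\Big)\le C\sum_{j\in J}\big(E_j(\bx)+E_j(\bz)\big).
\]

For the electrostatic terms put $\rho^j=u^j(\cdot+x^j)^2$ for $j\ge1$, and $\rho^0=(u^0)^2-\sum_k\alpha_k\delta_{r_k}$. The self-energies, and all the terms which involve only unmoved charges, are the same for $u$ and $v$. For $j\in J$ and $i\ne j$, the interaction of $\rho^j$ placed at $z^j$ with $\rho^i$ placed at $z^i$ equals
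\[
\int\frac{f(x)}{|z^j-z^i+x|}\,dx,\qquad f(x)=\int\rho^j(x+x')\,\rho^i(dx').
\]
The function $f$ is bounded and decays exponentially. If $i\ge1$, it has integral $m^im^j$ and first moment $0$. If $i=0$, it has integral $m^jq$ and first moment $-m^jp$. By Lemma~\ref{multipole}, the interaction equals the corresponding terms of $G(\bz)$ up to $C|z^i-z^j|^{-3}$. The same lemma with $\beta=\nu$ shows that the long-range attraction of $\rho^j$ is $Zm^j|z^j|^{-\nu}$ up to $CZ|z^j|^{-2-\nu}$. These expansions hold for $\bx$ as well, and the lemma follows.
\end{proof}

The potential felt by the $i$-th component, and the associated error, are
\[
\phi_i(z)=\sum_{j\ge1,\ j\ne i}\frac{m^j}{|z-x^j|}+\frac q{|z|}-\frac Z{|z|^\nu},\qquad
\eps_i(z)=\frac1{|z|^2}+\sum_{j\ge0,\ j\ne i}\frac1{|z-x^j|^3}+\frac Z{|z|^{2+\nu}} .
\]
Lemma~\ref{compare} with $J=\{i\}$, and property (b), give
\begin{equation}\label{one}
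\phi_i(x^i)\le\phi_i(z)+C\eps_i(x^i)+C\eps_i(z)\quad(z\ne0),\qquad\qquad\eps_i(x^i)\le Cd_i^{-2}.
\end{equation}
The following lemma does not use minimality. It holds with any configuration in $\Sigma_N$ in place of $\bx$.

\begin{Lem}\label{lieb}
(i) Let $i,j\ge1$ be distinct, with $d:=|x^i-x^j|\le|x^i|/10$. Let $\Omega$ be open, with $B_{2d}(x^j)\subset\Omega\subset B_{4d}(x^j)$. Then some $z\in\partial\Omega$ satisfies
\[
\phi_i(z)\le\phi_i(x^i)-\frac{m^j}{2d}+\frac{CZd^2}{|x^i|^{2+\nu}} .
\]
(ii) If $q>0$ and $r\ge2|x^i|$, then some $z$ with $|z|=r$ satisfies
\[
\phi_i(z)\le\phi_i(x^i)-\frac q{2|x^i|}+\frac Z{|x^i|^\nu}.
\]
\end{Lem}

\begin{proof}
We have $-\Delta|z|^{-\nu}=\nu(1-\nu)|z|^{-2-\nu}$, and $|z|\ge|x^i|/2$ on $\overline\Omega$. Thus
\[
\phi_i(z)-\frac{m^j}{|z-x^j|}-CZ|x^i|^{-2-\nu}|z-x^j|^2
\]
is superharmonic near $\overline\Omega$. Its minimum over $\partial\Omega$ is at most its value at $x^i$, which gives (i). For (ii), apply the same argument in $B_r(0)$ to $\phi_i(z)-q/|z|+Z|z|^{-\nu}$.
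\end{proof}

The natural spacing at the point $x$ is
\[
\lambda(x):=\min\big\{|x|,\ (|x|^{2+\nu}/Z)^{1/3}\big\}=\ell\min\big\{|x/\ell|,\ |x/\ell|^\gamma\big\}.
\]

\begin{Lem}\label{separation}
For all $i\ge1$ we have $d_i\ge c\lambda(x^i)$.
\end{Lem}

\begin{proof}
Choose $i$ which minimizes $\tau=d_i/\lambda(x^i)$, and write $d=d_i$. We may assume that $\tau\le1/20$. Then $d\le|x^i|/20$, and $d=|x^i-x^j|$ for some $j\ge1$. Every center $x^k$ within $|x^i|/2$ of $x^i$ has $\lambda(x^k)\ge\lambda(x^i)/2$, and hence $d_k\ge d/2$.

Let $\Omega$ be the union of $B_{2d}(x^j)$ and of those balls $B_{d/8}(x^k)$ which meet its closure. Since the centers of these balls have $d_k\ge d/2$, the boundary of $\Omega$ is at distance at least $d/8$ from every center. Let $z$ be given by Lemma~\ref{lieb} (i). As $|z-x^i|\le5d$, we have $|x^i-x^k|\le41|z-x^k|$ for all $k\ge0$. Thus $\eps_i(z)\le C\eps_i(x^i)$, and \eqref{one} gives
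\[
\frac{m^j}{2d}\le\frac{Cd^2}{\lambda(x^i)^3}+\frac C{d^2},\qquad\text{whence}\qquad c\le\tau^3+\frac1d .
\]
So either $\tau\ge c$ or $d\le C$. In the second case (b) gives $|x^i|\le C$ and $d\ge c$, and again $\tau\ge c$.
\end{proof}

The conclusion of Lemma~\ref{separation} is preserved by absorption. A volume count shows that the shell $r\le|x|<2r$ contains at most $C(1+Zr^{1-\nu})$ centers. Summing over dyadic shells,
\begin{equation}\label{tail}
\sum_{|x^j|\ge r}\frac1{|x^j|}\le Cr^{-\nu},\qquad r\ge1 .
\end{equation}

\begin{Lem}\label{excess}
There is a constant $L$ such that, after absorbing $B_L$, either $N=0$ or $q\ge1/L$.
\end{Lem}

\begin{proof}
Otherwise, for each $n$ there are $Z_n$, $M_n$ and a minimizer which has a center with $|x^i|>n$, while the components with $|x^i|\le n$, including $u^0$, have total mass less than $\ZT+1/n$. The number of the latter is bounded. We may therefore pass to a subsequence and absorb a fixed ball so that
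\[
N\ge1,\qquad m^0\le\ZT+\tfrac1n,\qquad\min_{i\ge1}|x^i|\to\infty .
\]
In the rest of this proof the constants may depend on that ball, but not on $n$ or $s$.

Fix a large $s$ and put $t=s^{-3}$. For a unit vector $\omega$, move the center of $u^1$ to $s\omega$, translate $u^0$ by $-t\omega$, and leave the other components in place. Let $v_\omega^2$ be the sum of the resulting densities. We estimate $\EV(v_\omega)-\EV(u)\ge0$ as $n\to\infty$.

By (b), $\sum_{j\ge1}e^{-cd_j}\to0$ and $\sum_{j\ge1}\sum_{k\ne j}e^{-c|x^j-x^k|}\to0$. So (c) with $J=\{1,\dots,N\}$ and \eqref{glue} give $\TT(v_\omega)\le\TT(u)+Ce^{-cs}+o(1)$. The repulsion between the two moved components and the others is $o(1)$ by \eqref{tail}. The attraction $\int V(u^1)^2$ which is lost is also $o(1)$. We discard the repulsion felt by $u^0$ and $u^1$ at their old positions, and the long-range attraction gained by $u^1$, since both have a favorable sign.

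Three terms remain, and we average them over $\omega$. By Newton's theorem, the mean repulsion between the two moved components is at most $m^0m^1/(s+t)$, and the mean attraction of the moved $u^1$ by the nuclei is at least $\ZT m^1/s-Ce^{-cs}$. Finally, the continuous function $a\mapsto\int V(x+a)\,u^0(x)^2dx$ has distributional Laplacian
\[
-4\pi\sum_k\alpha_k\,u^0(r_k-a)^2-\nu(1-\nu)Z\int\frac{u^0(x)^2}{|x+a|^{2+\nu}}\,dx\ \ge\ -C .
\]
Hence the translation of $u^0$ costs at most $Ct^2$ on average. Altogether,
\[
0\le m^1\Big(\frac{m^0}{s+t}-\frac\ZT s\Big)+Ct^2+Ce^{-cs}+o(1).
\]
Letting $n\to\infty$ gives $0\le-cs^{-5}+Cs^{-6}+Ce^{-cs}$, which is false for large $s$.
\end{proof}

We absorb this ball $B_L$. From now on $q\ge c$ whenever $N\ge1$.

\begin{Lem}\label{far}
After absorbing one more ball of constant radius, $|x^i|\ge c\ell$ for all $i\ge1$.
\end{Lem}

\begin{proof}
Suppose that $r=|x^i|\le\ell$. By Lemma~\ref{separation}, $d_i\ge cr$, and at most $C$ centers lie in $\{r\le|x|\le4r\}$. So there is a sphere about the origin, with radius in $[2r,3r]$, at distance at least $cr$ from all centers. On this sphere $\eps_i(z)\le C\eps_i(x^i)\le Cr^{-2}$. Lemma~\ref{lieb} (ii) and \eqref{one} give
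\[
\frac q2\le\Big(\frac r\ell\Big)^{1-\nu}+\frac Cr .
\]
Thus $r\ge c\ell$ or $r\le C$. We absorb $B_C$, which can only increase $q$.
\end{proof}

The decomposition is now final. It remains to sum the errors.

\begin{Lem}\label{count}
Let $\bw$ satisfy \eqref{sep}, and put $w^0=0$. For $r>0$,
\begin{equation}\label{count1}
\#\{j\ge1:|w^j|\le r\}\le Cr^{1-\nu},\qquad\sum_{|w^j|\ge r}\frac1{|w^j|}\le Cr^{-\nu}.
\end{equation}
Let $a>0$ and $|y|\ge a$, and let $\sum'$ run over those $j\ge0$ for which $|y-w^j|\ge a|y|^\gamma$. Then
\begin{equation}\label{count2}
{\sum}'\frac1{|y-w^j|}\le\frac{C_a}{|y|^\nu},\qquad{\sum}'\frac1{|y-w^j|^3}\le\frac{C_a}{|y|}.
\end{equation}
\end{Lem}

\begin{proof}
The shell $r\le|w|<2r$ contains at most $Cr^{3-3\gamma}=Cr^{1-\nu}$ points, and dyadic summation gives \eqref{count1}. By \eqref{count1}, the points with $|w^j|\le|y|/2$ or $|w^j|\ge2|y|$ contribute at most $C_a|y|^{-\nu}$ to the first sum in \eqref{count2}. The others are at distance at least $c|y|^\gamma$ from each other, and at least $a|y|^\gamma$ from $y$. They contribute at most
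\[
C_a|y|^{-3\gamma}\int_{|x|\le4|y|}\frac{dx}{|x|}\le C_a|y|^{-\nu}.
\]
The second sum is then at most $C_a|y|^{-2\gamma-\nu}$, and $2\gamma+\nu>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Property (a) and Lemma~\ref{excess} give \eqref{loc} and (i). By Lemmas~\ref{separation} and \ref{far}, $\by$ satisfies \eqref{sep}.

Since $q>0$, $F$ has minimizers (Lemma~\ref{existF}). Let $\bw$ be one, and apply Lemma~\ref{lieb} to the configuration $\ell\bw$. Each of its points is a global minimum of the corresponding potential $\phi_i$. Part (ii) of the lemma gives $|w^i|^{1-\nu}\ge q/2$. Part (i) shows that $|w^i-w^j|\ge|w^i|/10$ or $|w^i-w^j|^3\ge c|w^i|^{2+\nu}$. After decreasing $c$, this proves (ii).

Now let $\bw$ be any configuration which satisfies \eqref{sep}. By Lemma~\ref{count},
\[
\sum_{j=1}^NE_j(\ell\bw)\le\frac C{\ell^3}\sum_{j=1}^N\frac1{|w^j|}\le\frac C{\ell^3},\qquad|H(\bw)|\le C\sum_{j=1}^N\frac1{|w^j|^2}\le C .
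\]
The same bounds hold for $\by$. Lemma~\ref{compare}, with $J=\{1,\dots,N\}$ and $\bz=\ell\bw$, becomes \eqref{second} after multiplication by $\ell$. Choosing for $\bw$ a minimizer of $F$ gives \eqref{first}.
\end{proof}

\section{Proof of Theorem \ref{density} and Corollary \ref{fixed}}

We now work in the rescaled variables. The aim is to bound pointwise the difference between the potentials of the point charges and of $b$. Put
\[
\Phi(y)=\frac q{|y|}+\sum_{j=1}^N\frac{m^j}{|y-y^j|}-\frac1{|y|^\nu},\qquad\Phi_i(y)=\Phi(y)-\frac{m^i}{|y-y^i|}=\ell\,\phi_i(\ell y).
\]
For $i\ge1$ let $B^i$ be the open ball with center $y^i$ and radius $\eta|y^i|^\gamma$. By \eqref{sep}, we can choose the constant $\eta>0$ so that the doubled balls $2B^i$ are disjoint and have radii at most $|y^i|/2$.

\begin{Lem}\label{level}
There is a number $t$ such that, for all $i\ge1$,
\begin{gather}
\Phi\ge t-C|y|^{-\gamma}\ \text{ on }\RRR\setminus\{0\},\qquad\Phi\le t+C|y|^{-\gamma}\ \text{ on }\partial B^i,\label{lev1}\\
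|\Phi_i(y^i)-t|\le C|y^i|^{-\gamma}.\label{lev2}
\end{gather}
\end{Lem}

\begin{proof}
We first show that
\begin{equation}\label{almostmin}
\Phi_i(y)\ge\Phi_i(y^i)-C_3|y^i|^{-\gamma}-C_3|y|^{-\gamma}\qquad\text{for all }y\ne0 .
\end{equation}
Let $c_0$ be the constant in \eqref{sep}. Suppose that $|y|\ge c_0/2$ and $y\notin\bigcup_{j\ne i}B^j$; this includes $y=y^i$. Then $|y-y^j|\ge c|y|^\gamma$ for all $j\ge0$ with $j\ne i$. By \eqref{count2} and $\ell\ge c$,
\begin{equation}\label{epsbound}
\ell\,\eps_i(\ell y)\le C|y|^{-1}\le C|y|^{-\gamma},
\end{equation}
so \eqref{almostmin} follows from \eqref{one}. In a ball $B^j$ with $j\ne i$ we have $\Delta\Phi_i\le C|y^j|^{-3\gamma}$. The minimum principle extends \eqref{almostmin} from $\partial B^j$ to $B^j$, at the price of $C|y^j|^{-\gamma}$. Finally, if $|y|<c_0/2$, it suffices to note that $\Phi_i(y)\ge-|y|^{-\nu}$, and that $\Phi_i(y^i)\le C$ by \eqref{count2}.

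By \eqref{almostmin}, the function $\Phi_i-\Phi_i(y^i)+C|y^i|^{-\gamma}$ is nonnegative in $2B^i$. Its Laplacian there is bounded by $C|y^i|^{-3\gamma}$. Harnack's inequality gives $\Phi_i\le\Phi_i(y^i)+C|y^i|^{-\gamma}$ on $\overline{B^i}$, and hence
\begin{equation}\label{harnack}
\Phi\le\Phi_i(y^i)+C|y^i|^{-\gamma}\quad\text{on }\partial B^i .
\end{equation}
Define $t=\max_i\big(\Phi_i(y^i)-C_3|y^i|^{-\gamma}\big)$. Since $\Phi\ge\Phi_i$, \eqref{lev1} follows from \eqref{almostmin} and \eqref{harnack}. The upper bound for $\Phi_i(y^i)$ in \eqref{lev2} holds by the definition of $t$. The lower bound follows from \eqref{harnack} and the first inequality in \eqref{lev1}.
\end{proof}

Let $\mathfrak m=q\delta_0+\sum_{i\ge1}m^i\delta_{y^i}$ and $U=(\mathfrak m-b)*|\cdot|^{-1}$. Both $\mathfrak m$ and $b$ have total charge $\nu R^{1-\nu}$, so $U=O(|y|^{-2})$ at infinity. Note that $R\ge c$. Newton's theorem gives
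\begin{equation}\label{PhiU}
\Phi=U+\zeta(|y|)-(1-\nu)R^{-\nu},
\end{equation}
where $\zeta$ is continuous, $\zeta=0$ on $[0,R]$, and $\zeta'(r)=\nu r^{-2}(r^{1-\nu}-R^{1-\nu})>0$ for $r>R$.

\begin{Lem}\label{potential}
We have $\max_i|y^i|\le CR$ and $|t+(1-\nu)R^{-\nu}|\le CR^{-\gamma}$. Moreover,
\begin{equation}\label{Ubound}
-C|y|^{-\gamma}\le U(y)\le C|y|^{-\gamma}+\frac C{\min_{i\ge0}|y-y^i|},\qquad y\ne0 .
\end{equation}
\end{Lem}

\begin{proof}
Average the first inequality in \eqref{lev1} over the sphere $|y|=r=AR$. If the constant $A$ is large, we obtain
\[
t\le\big(\nu A^{\nu-1}-1+Cr^{\nu-\gamma}\big)r^{-\nu}\le-\tfrac12(AR)^{-\nu}.
\]
On the other hand, \eqref{lev2} and $\Phi_i(y^i)\ge-|y^i|^{-\nu}$ give $t\ge-C|y^i|^{-\nu}$. Hence $|y^i|\le CR$.

Set $s=t+(1-\nu)R^{-\nu}$. By \eqref{lev1} and \eqref{PhiU},
\begin{equation}\label{Us}
U\ge s-C|y|^{-\gamma}\ \text{ for }|y|\le R,\qquad U+\zeta\le s+C|y|^{-\gamma}\ \text{ on }\Gamma:=\bigcup_i\partial B^i .
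\end{equation}
Outside $B_R(0)$ the function $U$ is superharmonic and tends to $0$, so
\begin{equation}\label{Uout}
U(y)\ge(s-CR^{-\gamma})\frac R{|y|},\qquad|y|\ge R .
\end{equation}
Since $U=O(|y|^{-2})$, this forces $s\le CR^{-\gamma}$.

For the lower bound on $s$ we may assume that $s<0$. As $q\le C\le Cm^1$, we have $\sum_{i\ge1}m^i\ge cR^{1-\nu}$. By \eqref{count1} there is a constant $\delta>0$ such that the components with $|y^i|\ge\delta R$ carry a mass of at least $cR^{1-\nu}$. Let
\[
W(y)=\sum_{|y^i|\ge\delta R}\frac{m^i}{|y-y^i|}.
\]
On $\Gamma$ we have $W\le C_4R^{-\nu}$. This follows from \eqref{count2} where $|y|\ge\delta R/2$, and from \eqref{count1} elsewhere. The function
\[
U-\frac q{|y|}-C|y|^{-\gamma}-\frac{sR^\nu}{C_4}\,W
\]
is subharmonic outside $\bigcup_i\overline{B^i}$, including at the origin, because $\gamma<1$. It is nonpositive on $\Gamma$ by \eqref{Us}, and it vanishes at infinity. It is therefore nonpositive outside the balls. Average it over a sphere $|y|=CR$ which encloses $B_R(0)$ and all the $B^i$. There $U$ has mean zero and $W$ has mean at least $cR^{-\nu}$. We conclude that $|s|\le CR^{-\gamma}$.

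The lower bound in \eqref{Ubound} now follows from \eqref{Us} and \eqref{Uout}. Since $|y^i|\le CR$, \eqref{Us} also gives
\begin{equation}\label{onGamma}
U+\zeta\le C|y|^{-\gamma}\quad\text{on }\Gamma .
\end{equation}
The upper bound follows from the maximum principle, applied to $U-q/|y|-C|y|^{-\gamma}$ outside the balls and to $U-m^i/|y-y^i|$ in $B^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
We begin with (ii). Take a smooth, locally finite Whitney partition of unity $1=\sum_{k\ge0}\varphi_k$ with the following properties. The function $\varphi_0$ is supported in $A_0=B_2(0)$. For $k\ge1$, $\varphi_k$ is supported in a ball $A_k$ with center $a_k$, $|a_k|\ge1$, and radius $|a_k|^\gamma/10$. These balls have bounded overlap, and $|\Delta\varphi_k|\le C|a_k|^{-2\gamma}$. By \eqref{sep}, each doubled ball $2A_k$ contains at most $C$ centers. With \eqref{Ubound} this gives
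\begin{equation}\label{cell}
\mathfrak m(A_k)+\int_{A_k}b+\int_{A_k}\frac{|U(y)|}{(1+|y|)^{2\gamma}}\,dy\le C,\qquad k\ge0 .
\end{equation}
Let $\varphi$ be the sum of those $\varphi_k$, $k\ge1$, for which $A_k\subset\Omega$. Let $\mathcal B$ be the set of $k\ge1$ for which $A_k$ meets $\partial\Omega$. Outside $A_0\cup\bigcup_{k\in\mathcal B}A_k$ we have $\varphi=\mathbf 1_\Omega$ and $\Delta\varphi=0$. Since $4\pi\int\varphi\,d(\mathfrak m-b)=-\int U\Delta\varphi$, the bound \eqref{cell} yields
\[
\Big|\mathfrak m(\Omega)-\int_\Omega b\,\Big|\le C(1+\#\mathcal B).
\]
For $k\in\mathcal B$, the ball $A_k$ lies in $\{\dist(y,\partial\Omega)\le|y|^\gamma\}$, and $\int_{A_k}|y|^{-2-\nu}dy\ge c$. As the overlap is bounded and $q\le C$, this proves (ii).

For (iii), let $1\le|a|\le R$, and let $\Omega$ be the ball with center $a$ and radius $A|a|^\gamma$, where $A$ is a large constant. If $A|a|^\gamma\ge|a|/2$, then $|a-y^0|\le2A|a|^\gamma$. Otherwise $\int_\Omega b\ge cA^3$, while the right side of (ii) is at most $CA^2$. So $\Omega$ contains a center.

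The lower bound on $\max_i|y^i|$ in (i) is trivial if $R<1$, and otherwise follows from (iii) with $|a|=R$. For the upper bound, suppose that $|y^i|>R$. By \eqref{onGamma}, \eqref{Ubound} and the monotonicity of $\zeta$, we have $\zeta(|y^i|)\le CR^{-\gamma}$. For $R\le r\le CR$ the formula for $\zeta'$ gives $\zeta(r)\ge cR^{-2-\nu}(r-R)^2$. Therefore $(|y^i|-R)^2\le CR^{2+\nu-\gamma}=CR^{2\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
The quantities $N$, $m^i_n$ and $p_n$ are bounded by \eqref{loc}, and $m^0>\ZT$ by Theorem~\ref{main} (i). By \eqref{sep} and Theorem~\ref{density} (i), $\by_n$ stays in a compact subset of $\Sigma_N$. Passing to the limit in \eqref{first}, with any fixed competitor, shows that the limit $\by$ minimizes $F$.

For an orthogonal matrix $O$, take $w^i=Oy^i_n$ in \eqref{second}. The terms with $F$ cancel, and in the limit $p\cdot v\le p\cdot Ov$. Minimizing over $O$ gives $p\cdot v=-|p||v|$.

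Let $N=1$. Then $F(w)=m^1_n(q_n/|w|-|w|^{-\nu})$ has the single critical radius $\rho_n=(q_n/\nu)^{1/(1-\nu)}$, and it is a nondegenerate minimum. Take $w=\rho_ny^1_n/|y_n^1|$ in \eqref{second}, and put $\delta_n=\big||y_n^1|-\rho_n\big|$. We get $c\delta_n^2\le C\delta_n\ell_n^{-1}+C\ell_n^{-2}$. Thus $\ell_n\delta_n\le C$, which is the last assertion.
\end{proof}

\section{Proof of Theorem \ref{masses}}

When $M$ is large, the cloud acts as a reservoir of mass: one component can be removed or added, and the constraint restored at a cost $O(1/M)$.

\begin{Lem}\label{reservoir}
Let $0\le v\in H^1(\RRR)$ satisfy $\|v^2-u^2\|_{L^1}+\|v^2-u^2\|_{L^\infty}\le A$, and let $s=\int v^2-M$. If $M\ge2A$, then
\[
\EV(v)-\EV(u)\ge\mu s-\frac{C_A}M .
\]
\end{Lem}

\begin{proof}
By (a) and (b), $(u^2*|\cdot|^{-1})(x)\le C\sum_j(1+|x-x^j|)^{-1}\le C$. Here we used that $|x^i-x^j|\le2|x-x^j|$ for $j\ge1$ when $x^i$ is the nearest of $x^1,\dots,x^N$ to $x$. Since also $u\le C$, both $P(v)-P(u)$ and $\int(v^{8/3}-u^{8/3})$ are bounded by $C_A$. With $\delta=\EV(v)-\EV(u)$ and \eqref{PM}, we obtain
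\[
|\Lambda(v)-\mu M-\delta|\le C_A,\qquad P(v)\le C_AM .
\]
Let $t=-s/(M+s)$, so that $\sqrt{1+t}\,v$ has mass $M$ and $tM=-s(1+t)$. By minimality and \eqref{scale},
\[
0\le\delta+t\Lambda(v)+t^2P(v)\le(1+t)(\delta-\mu s)+\frac{C_A}M .
\]
Since $1+t\ge2/3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{masses}]
If $M_0$ is large, then $N\ge1$, and by Theorem~\ref{density} (i) the outermost center $y^k$ has $R/2\le|y^k|\le2R$. Put $\hat\mu=\mu+(1-\nu)\ell^{-1}R^{-\nu}$.

First we remove the $i$-th component, that is, we take $v=u_{\{i\}}$. Property (c) and the expansions in the proof of Lemma~\ref{compare} give
\[
\EV(v)-\EV(u)\le-\Ez(u^i)-m^i\ell^{-1}\Phi_i(y^i)+C\eps_i(x^i).
\]
By \eqref{lev2} and Lemma~\ref{potential}, $\Phi_i(y^i)\ge-(1-\nu)R^{-\nu}-C|y^i|^{-\gamma}$. Using \eqref{epsbound}, and Lemma~\ref{reservoir} with $s=-m^i$, we get
\begin{equation}\label{remove}
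e_*m^i\le\Ez(u^i)\le\hat\mu\,m^i+\frac CM+\frac C{\ell|y^i|^\gamma}.
\end{equation}

Next we add a component. By Lemma~\ref{existratio} there is an exponentially decaying $u_*\ge0$ with mass $m_*>0$, barycenter $0$ and $\Ez(u_*)=e_*m_*$. Pick $y\in\partial B^k$, and let $v^2=u^2+u_*^2(\cdot-\ell y)$. We have $|y|\ge R/4$, and $y$ is at distance at least $c|y|^\gamma$ from all centers. So \eqref{glue}, Lemma~\ref{multipole} and \eqref{count2} give
\[
\EV(v)-\EV(u)\le e_*m_*+m_*\ell^{-1}\Phi(y)+\frac C{\ell R^\gamma}.
\]
By \eqref{lev1} and Lemma~\ref{potential}, $\Phi(y)\le-(1-\nu)R^{-\nu}+CR^{-\gamma}$. Lemma~\ref{reservoir} with $s=m_*$ then yields
\begin{equation}\label{add}
\hat\mu\le e_*+\frac CM+\frac C{\ell R^\gamma}.
\end{equation}
The estimate for $\mu$ follows from \eqref{add} and from \eqref{remove} with $i=k$. The estimate for $\Ez(u^i)$ follows by inserting \eqref{add} into \eqref{remove}.

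Finally, suppose that $M\to\infty$ and $|x^i|\to\infty$. Since $\ell|y^i|^\gamma\ge c|x^i|^\gamma$, we have $\Ez(u^i)-e_*m^i\to0$. By \eqref{loc}, the functions $u^i(\cdot+x^i)$ are bounded in $H^1$ and dominated by $Ce^{-c|x|}$. A subsequence converges weakly in $H^1$, and strongly in every $L^r$ with $2\le r<\infty$, to some $v\ne0$. All the terms of $\Ez$ except the gradient term converge. Lower semicontinuity and the definition of $e_*$ force $\Ez(v)=e_*\int v^2$. The gradient terms then converge too, so the convergence is strong in $H^1$.
\end{proof}

\appendix
\section{Appendix: Existence for the two limit problems}

For completeness we prove two existence statements used above. The first is noted in \cite{AAB}, following \cite[Proposition 8]{ABCT2}. The second is the analogue of a result of Frank and Lieb \cite{FL} for the liquid drop model.

\begin{Lem}\label{existF}
If $m^0>\ZT$ and $m^1,\dots,m^N>0$, then $F$ attains its infimum on $\Sigma_N$.
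\end{Lem}

\begin{proof}
We use induction on $N$. The one-body terms are bounded below, tend to $+\infty$ at the origin, and vanish at infinity. So along a minimizing sequence the points stay away from the origin and from each other. After extraction, the points with indices in some set $J$ converge and the others diverge.

Suppose that $J$ is a proper subset. Let $F_J$ be the energy of the charges in $J$ alone, with $F_\emptyset=0$. Then $\inf F\ge\min F_J$. However, we may start from a minimizer of $F_J$ and add the missing charges one at a time, each at a large distance $r$. Every addition changes the energy by $m^i(O(r^{-1})-r^{-\nu})<0$. This is a contradiction.
\end{proof}

\begin{Lem}\label{existratio}
The infimum $e_*$ is attained by a function $u_*\ge0$ which decays exponentially.
\end{Lem}

\begin{proof}
By \cite{LO}, there is $\overline m$ such that $I_0(m)$ is not attained for $m>\overline m$. By \cite[Lemma 9 (ii)]{NV}, every $m>0$ can be written as a finite or countable sum $m=\sum_jm_j$ with $I_0(m)=\sum_jI_0(m_j)$ and each $I_0(m_j)$ attained. Hence $e_*=\inf_{0<m\le\overline m}I_0(m)/m$.

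The inequality $\int|v|^{8/3}\le C\|\nabla v\|_{L^2}\|v\|_{L^2}^{5/3}$ gives $I_0(m)\ge-Cm^{5/3}$, so $I_0(m)/m\to0$ as $m\to0$. As $I_0$ is negative and continuous, $I_0(m)=e_*m$ for some $m>0$. In the decomposition of this $m$, every $m_j$ satisfies $I_0(m_j)=e_*m_j$. Let $u_*$ be a minimizer for some $m_j>0$. Its multiplier is negative by Proposition~\ref{mu}, and the proof of Lemma~\ref{decay} with $V=0$ gives the exponential decay.
\end{proof}

\end{document}
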